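\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\H{\mathcal{H}}
\def\W{\mathcal{W}}
\def\Err{\mathcal{E}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp error bounds in anisotropic compressed sensing]{Sharp error bounds for infinite dimensional anisotropic compressed sensing with a single logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a fixed signal in a Hilbert space from randomly chosen frame coefficients, when the signal is sparse in a second frame. We strengthen a theorem of Alberti and Santacesaria on analysis $\ell^1$ minimization in two ways. First, the number of measurements no longer involves their two redundancy factors, one of which may be infinite. Second, in incoherent problems their loss of $\sqrt s$ in the error is reduced to $\sqrt{\log s}$, after a truncation that is necessary in infinite dimension. We prove that this last factor is sharp, even for orthonormal bases. For orthonormal bases of $\C^N$ we then give a different polynomial time decoder that attains the optimal error from $O(s\log N)$ incoherent measurements. In particular, $O(s\log N)$ samples suffice for $\ell^2/\ell^2$ sparse Fourier recovery on every finite abelian group.
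\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recovery guarantee in compressed sensing (CS) has two parts: a number of measurements and an error bound. Let $U\in\C^{N\times N}$ be unitary with entries $O(N^{-1/2})$. Suppose that we observe $m$ random entries of $Ug_0$, up to a perturbation of norm $\epsilon$, and let $\sigma_s(g_0)$ be the $\ell^1$ distance from $g_0$ to the $s$-sparse vectors. One would like to have
\begin{equation}\label{eq:goal}
m\asymp s\log N\qquad\text{and}\qquad \|g-g_0\|_2\lesssim \frac{\sigma_s(g_0)}{\sqrt s}+\sqrt{\frac Nm}\,\epsilon .
\end{equation}

Each of the two standard methods gives one half of \eqref{eq:goal}. Dual certificates give the right $m$ for a fixed signal \cite{CRT,CP}, but lose a factor $\sqrt s$ in the error \cite[Chapter~12]{FR}. For isotropic measurements and Gaussian noise, Cand\`es and Plan \cite{CP} reduced this loss to a product of logarithms by means of a \emph{weak} restricted isometry property (RIP). The full RIP gives the right error, but needs more samples. After \cite{HR,BDJR}, Burstein, Iosevich and Krause \cite{BIK} recently proved it for flat matrices with $m\asymp s\log(2s)\log(2eN/s)$, which matches the lower bound of \cite{BLLMR}. (Random supports with $m\asymp N$, a different regime, are treated in \cite{Chen}.)

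The nonuniform theory was extended to anisotropic measurements in \cite{KG}, to infinite dimension in \cite{AH} and to Parseval frames in \cite{Poon}. Alberti and Santacesaria \cite[Theorem~1]{AS} allowed arbitrary frames for both sensing and sparsity. Their condition is
\begin{equation}\label{eq:ASm}
m\gtrsim \kappa_1\kappa_2\,B_{s,M}^2\,\eta_{s,M}^2\,\omega^2\mu^2Ns\log(\kappa_1\kappa_2\tilde M),
\end{equation}
and their conclusion, with probability $1-e^{-\omega}$, is
\begin{equation}\label{eq:ASerr}
\|g-g_0\|_\H\lesssim\kappa_1\sqrt{\kappa_2}\,\sigma_{s,M}(Dg_0)+\kappa_2\sqrt{\kappa_1^3\omega sN/m}\;\epsilon .
\end{equation}
Here $\kappa_1,\kappa_2$ control the frame bounds, $\mu$ is a coherence and $\tilde M\ge M$ is an implicitly defined cut-off. The factors $B_{s,M},\eta_{s,M}\ge1$ come from \cite{Poon,KNW} and measure the redundancy of the sparsifying frame; the first can be infinite. Later uniform results in infinite dimension \cite{AAH,AFST} rely on versions of the RIP and carry several logarithms.

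This paper contains three results.
\begin{itemize}
\item Theorem~\ref{thm:main} removes $B_{s,M}$, $\eta_{s,M}$ and $\tilde M$ from \eqref{eq:ASm} and makes the dependence on $\omega$ additive, under weaker assumptions. It also replaces the loss $\sqrt s$ by an explicit factor $\Lambda$, which is $O(\sqrt{\log s})$ in the setting of \eqref{eq:goal}.
\item Theorem~\ref{thm:lower} shows that $\ell^1$ minimization can really amplify the noise by a factor of order $\Lambda$. Hence it does not attain \eqref{eq:goal}.
\item Theorem~\ref{thm:decoder} and Corollary~\ref{cor:decoder} attain \eqref{eq:goal} with another polynomial time decoder, for orthonormal bases in finite dimension. This removes the factor $\log s$ from the sample bounds of \cite{NSW,CL} for constant factor $\ell^2/\ell^2$ sparse Fourier recovery in arbitrary dimension.
\end{itemize}

The proofs build on several known ideas. Combining a certificate with a weak RIP is the strategy of \cite{CP}. Our certificate is a version of the golfing scheme of Gross \cite{Gross}, who also suggested studying sequential schemes through martingales. Our sampling estimate uses the entropic descent of \cite{BIK} (see also \cite{BIK2}), in which one potential pays for the corrections made at all scales. Behind it are the exponentiated gradient method \cite{KW} and sample compression \cite{LW}. We add a Euclidean part to the potential, and a second function that decides where corrections are allowed. The latter can lower the cost of a correction from a logarithm to a constant, which is the key to Theorem~\ref{thm:decoder}. The lower bound starts from the unsampled subspaces of \cite{BLLMR}.

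Section~\ref{sec:ass} fixes the assumptions and Section~\ref{sec:res} states the results. Section~\ref{sec:app} gives three applications. The proofs occupy Sections~\ref{sec:proof} and~\ref{sec:other}, and the Appendix contains a coupling used in them.

\section{Main assumptions}\label{sec:ass}

Let $\H$ be a separable complex Hilbert space, with inner product linear in the first variable. We write $[N]=\{1,\dots,N\}$. Each of the index sets $L,J$ is $\N$ or an initial segment of it. The symbols $\lesssim$ and $\asymp$ hide universal constants.

\begin{hypothesis}\label{hyp}
The families $\{\psi_l\}_{l\in L}$ and $\{\varphi_j\}_{j\in J}$ are frames of $\H$, with bounds $A_U\le B_U$ and $A_D\le B_D$ respectively.
\end{hypothesis}

We keep the notation of \cite{AS}. Thus $(Ug)_l=\langle g,\psi_l\rangle$, $(Dg)_j=\langle g,\varphi_j\rangle$, $D^{-1}=(D^*D)^{-1}D^*$ and $D^{-*}=(D^{-1})^*$, and likewise for $U$. We have $\|D^{-1}\|\le A_D^{-1/2}$, and $\tilde\varphi_j=D^{-1}e_j$ is the canonical dual frame. Put $\kappa_1=\max(B_U,A_U^{-1})$ and $\kappa_2=\max(B_D,A_D^{-1})$. The coordinate projection onto a set $\Delta$ is $P_\Delta$, and $P_N=P_{[N]}$. Finally,
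\[
\sigma_{s,M}(x)=\min\{\|P_\Delta^\perp x\|_1:\Delta\subseteq[M],\ |\Delta|=s\}.
\]

Throughout, $\Omega$ is a uniformly random subset of $[N]$ of size $m\le N$. Given $\zeta=P_\Omega Ug_0+\eta$ with $\|\eta\|_2\le\epsilon$, we consider
\begin{equation}\label{eq:l1}
\min_{g\in\H}\|Dg\|_1\quad\text{subject to}\quad\|P_\Omega Ug-\zeta\|_2\le\epsilon .
\end{equation}

\begin{definition}
The \emph{coherence} is $\mu=\sup\{|\langle\tilde\varphi_j,\psi_l\rangle|:j\in J,\ l\le N\}$.
\end{definition}

The coherence in \eqref{eq:ASm} is a supremum over four such pairings, so it is at least as large as ours. We also need the first $N$ measurements to see the sparse signals. We only ask that $P_NU$ have a robust null space property, in the sense of \cite[Chapter~4]{FR}.

\begin{definition}
Let $1\le s\le M\in J$. We call $N\in L$ \emph{weakly balanced} with constant $\tau>0$ if
\begin{equation}\label{eq:wb}
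\|P_\Delta Dh\|_2\le\tau\|P_NUh\|_2+\frac{1}{10\sqrt s}\|P_\Delta^\perp Dh\|_1
\end{equation}
whenever $Dh\in\ell^1(J)$, $\Delta\subseteq[M]$ and $|\Delta|=s$.
\end{definition}

If $L=[N]$, this holds with $\tau=\sqrt{B_D/A_U}$. In general it follows from the assumption made in \cite{AS}.

\begin{lemma}\label{lem:bal}
If $s\ge3$ and $N$ has the balancing property of \cite[Definition~2]{AS}, then it is weakly balanced with $\tau=\frac87\sqrt{B_D/A_U}\le\frac87\sqrt{\kappa_1\kappa_2}$.
\end{lemma}

\begin{proof}
Let $\W=\operatorname{span}\{\varphi_j,\tilde\varphi_j:j\in\Delta\}$ and $E=U^*P_NU^{-*}$. The two inequalities defining the balancing property imply
\[
\|P_\W(I-E)P_\W\|\le\frac18,\qquad \|P_\Delta^\perp D^{-*}P_\W^\perp EP_\W\|_{\H\to\ell^\infty}\le\frac1{14\sqrt{s\kappa_2}} .
\]
For $z=P_\W h$ we have $\|z\|^2=\langle z,(I-E)z\rangle+\langle h,Ez\rangle-\langle P_\W^\perp h,Ez\rangle$. Moreover $P_\W^\perp h=P_\W^\perp D^{-1}P_\Delta^\perp Dh$. Therefore
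\[
\tfrac78\|z\|\le A_U^{-1/2}\|P_NUh\|_2+(14\sqrt{s\kappa_2})^{-1}\|P_\Delta^\perp Dh\|_1 .
\]
Now use $\|P_\Delta Dh\|_2=\|P_\Delta Dz\|_2\le\sqrt{B_D}\|z\|$ and $\frac4{49}<\frac1{10}$.
\end{proof}

\section{Main results}\label{sec:res}

\subsection{Recovery in finite and infinite dimension}

For $\omega\ge1$ set
\[
\Theta=\max\{1,\tau^2\mu^2Ns\},\qquad\kappa=\max\{1,\tau^2B_U/A_D\},\qquad\Gamma=\omega+\log(\kappa Ns).
\]

\begin{theorem}\label{thm:main}
There are universal constants $C,C'$ with the following property. Assume Hypothesis~\ref{hyp}, let $N$ be weakly balanced with constant $\tau$, and let
\begin{equation}\label{eq:m}
m\ge C\,\Theta\,\Gamma .
\end{equation}
Fix $g_0\in\H$ with $Dg_0\in\ell^1(J)$, and put
\[
\Lambda=1+\sqrt{\frac{\Theta\Gamma}{m}\log\frac m\Gamma},\qquad \Err=\frac{\sigma_{s,M}(Dg_0)}{\sqrt s}+\tau\sqrt{\frac Nm}\,\epsilon .
\]
With probability at least $1-e^{-\omega}$, for all $\epsilon\ge0$ and all $\|\eta\|_2\le\epsilon$, every minimizer $g$ of \eqref{eq:l1} satisfies
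\begin{align}
\|D^{-1}P_MDg-g_0\|_\H&\le A_D^{-1/2}\bigl(C'\Lambda\,\Err+\|P_M^\perp Dg_0\|_2\bigr),\label{eq:sharp}\\
\|g-g_0\|_\H&\le C'A_D^{-1/2}\sqrt s\,\Err .\label{eq:full}
\end{align}
In particular, if $J=[M]$ then $\|g-g_0\|_\H\le C'A_D^{-1/2}\Lambda\,\Err$.
\end{theorem}

Since $t^{-1}\log t$ decreases for $t\ge e$, we always have $\Lambda\lesssim\sqrt{\log(e\Theta)}$. Moreover $\Lambda\lesssim1$ once $m\ge\Theta\Gamma\log(e\Theta)$.

\begin{remark}
Under the assumptions of \cite{AS}, Lemma~\ref{lem:bal} shows that it suffices to take
\[
m\gtrsim\max\{1,\kappa_1\kappa_2\mu^2Ns\}\bigl(\omega+\log(\kappa_1\kappa_2Ns)\bigr).
\]
This logarithm is not always comparable with the one in \eqref{eq:ASm}. It is no larger, up to a constant, whenever $N$ is polynomial in $M$. Even the weaker bound \eqref{eq:full} improves the two terms of \eqref{eq:ASerr}, by factors $\kappa_1$ and $\kappa_1\sqrt\omega$.
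\end{remark}

\begin{remark}
In infinite dimension one cannot improve the factor $\sqrt s$ in \eqref{eq:full}, nor drop the last term in \eqref{eq:sharp}. Let $\{\varphi_j\}_{j\in\N}$ be orthonormal and take $g_0=\varphi_j$, $\zeta=0$ and $\epsilon=\|P_NU\varphi_j\|_2$. Then $g=0$ and the error is $1$, while $\Err\to s^{-1/2}$ as $j\to\infty$.
\end{remark}

\subsection{Sharpness of the error bound}

Let $H=2^{-d/2}((-1)^{l\cdot j})_{l,j\in\F_2^d}$ be the Walsh matrix. Take $\H=\C^N$ with $M=N=2^{d+1}$, $D=I$ and $U=H\oplus H$. Then $\tau=1$ and $\Theta=2s$.

\begin{theorem}\label{thm:lower}
In this setting, let $s\le2^{d/8}$ be a power of two and let $sd\le m\le2^{-9}sd\log_2s$. There are an $s$-sparse $g_0$ and an $\epsilon>0$ such that the following holds with probability tending to $1$ as $d\to\infty$, uniformly in $s$ and $m$. For some $\eta$ with $\|\eta\|_2\le\epsilon$, every minimizer $g$ of \eqref{eq:l1} satisfies
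\[
\|g-g_0\|_2\gtrsim\sqrt{\frac{sd\log s}{m}}\;\sqrt{\frac Nm}\,\epsilon .
\]
\end{theorem}

For $\omega=1$ we have $\Gamma\asymp d$ and $\log(m/\Gamma)\asymp\log s$, so the right-hand side is $\asymp\Lambda\Err$. Thus $\Lambda$ has the correct order over the whole range from $m\asymp s\log N$ to $m\asymp s\log N\log s$, where it becomes bounded.

\subsection{Optimal error from the optimal number of samples}

The loss in Theorem~\ref{thm:lower} is caused by the decoder, and can be avoided with the same data.

\begin{theorem}\label{thm:decoder}
There are universal constants $C,C'$ and an algorithm with the following properties. Let $U\in\C^{N\times N}$ be unitary, $D=I$, $\omega\ge1$ and
\[
m\ge C\mu^2Ns(\omega+\log N).
\]
From $P_\Omega U$, $\zeta$ and $s$ the algorithm computes a convergent sequence of $s$-sparse vectors $g^{(k)}$, using $\operatorname{poly}(N,k)$ arithmetic operations for the first $k$. For each fixed $\Delta\subseteq[N]$ of size $s$, with probability at least $1-e^{-\omega}$,
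\[
\|g^{(k)}-x\|_2\le C'\sqrt{\frac Nm}\bigl(\|P_\Omega Ux-\zeta\|_2+2^{-k}\|\zeta\|_2\bigr)
\]
for all $x$ supported in $\Delta$, all $\zeta$ and all $k$.
\end{theorem}

\begin{cor}\label{cor:decoder}
Fix $g_0\in\C^N$, let $\zeta=P_\Omega Ug_0+\eta$ and $g=\lim_kg^{(k)}$. After increasing $C$, the following bounds hold simultaneously for all $\eta$.
\begin{enumerate}
\item With probability at least $9/10$,
\[
\|g-g_0\|_2\lesssim\min_{x\ s\text{-sparse}}\|g_0-x\|_2+\sqrt{N/m}\,\|\eta\|_2 .
\]
\item If the algorithm is run with sparsity $2s$, then with probability at least $1-2e^{-\omega}$,
\[
\|g-g_0\|_2\lesssim\sigma_s(g_0)/\sqrt s+\sqrt{N/m}\,\|\eta\|_2 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Delta$ index the $s$ (respectively $2s$) largest entries of $g_0$, and put $v=P_\Delta^\perp g_0$. We apply Theorem~\ref{thm:decoder} to $x=P_\Delta g_0$, so it remains to bound $\frac Nm\|P_\Omega Uv\|_2^2$. Its mean is $\|v\|_2^2$. Markov's inequality at level $1/20$ and the choice $\omega=3$ give (1).

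For (2), write $\sigma=\sigma_s(g_0)$, which we may assume positive. Then $\|v\|_1\le\sigma$ and $\|v\|_\infty\le\sigma/s$, so $\|v\|_2^2\le\sigma^2/s$. Apply Lemma~\ref{lem:chernoff} below to the scalars $sN|(Uv)_l|^2/\sigma^2\le\mu^2Ns$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A frame that is not localized}

Let $N=4^q$ and identify $[N]$ with $\F_2^q\times\F_2^q$. Let $\{\varphi_j\}$ be the union of the Dirac and Walsh bases, divided by $\sqrt2$. Let $\{\psi_l\}$ be the Walsh basis multiplied by the bent function $(y,y')\mapsto(-1)^{y\cdot y'}$. Then $M=2N$, $\tau=1$ and $\mu^2N=1/2$.

The indicator of a $q$-dimensional subspace has $s=2\sqrt N$ nonzero frame coefficients. By Theorem~\ref{thm:main}, it is recovered from $O(\sqrt N\log N)$ samples. On the other hand, a Dirac vector $e$ has $\|De\|_1\ge\sqrt{N/2}$, which forces the localization factor to satisfy $\eta_{s,M}^2s\ge N/2$. Hence \eqref{eq:ASm} permits no subsampling here.

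\subsection{Variable density sampling}

Suppose that $\sup_j|\langle\tilde\varphi_j,\psi_l\rangle|\le w_l$ for $l\le N$, with $w_l>0$. We use the virtual frames of \cite{AS}: for $l\le N$, replace $\psi_l$ by $r_l=\lceil Nw_l^2/\|w\|_2^2\rceil$ copies of $\psi_l/\sqrt{r_l}$. This produces at most $2N$ vectors, with coherence at most $\|w\|_2/\sqrt N$. It changes neither the frame bounds nor $\|P_NUh\|_2$. So Theorem~\ref{thm:main} applies to uniform sampling of the copies, with $\Theta\le\max\{1,2\tau^2\|w\|_2^2s\}$.

For the Fourier and wavelet bases considered in \cite[\S3.3]{AS}, one can take $w_l=O(l^{-1/2})$. Then $O(s\log N(\omega+\log N))$ samples suffice, and $\Lambda=O(\sqrt{\log(s\log N)})$.

\subsection{Sparse Fourier transforms}

The Fourier matrix of any abelian group of order $N$ has $\mu^2N=1$. Corollary~\ref{cor:decoder}(1) therefore gives the $\ell^2/\ell^2$ guarantee from $O(s\log N)$ nonadaptive samples, with no prior estimate of the tail. For $s\le N^{1-c}$ this matches the lower bound of order $s\log(N/s)$ \cite{DIPW,PW}.

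This sample count was known in fixed dimension \cite{IK}. The bounds of \cite{NSW,CL}, which are uniform in the dimension, are $O(s\log s\log N)$, and \cite{CL} lists the removal of the factor $\log s$ among its open questions. Our result concerns the number of samples only. It does not give the sublinear running time of \cite{CL} or the $\ell^\infty$ bound of \cite{NSW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $f\colon[N]\to\C$ and a sequence $\mathbf l=(l_1,\dots,l_m)$ in $[N]$, write
\[
\|f\|_N^2=\frac1N\sum_{l=1}^N|f(l)|^2,\qquad\|f\|_\Omega^2=\frac1m\sum_{l\in\Omega}|f(l)|^2,\qquad\|f\|_{\mathbf l}^2=\frac1m\sum_{i=1}^m|f(l_i)|^2 .
\]

\subsection{Concentration inequalities}

\begin{lemma}[Freedman \cite{Freedman}]\label{lem:freedman}
Let $X_1,\dots,X_m$ be real martingale differences with $|X_i|\le B$ and $\sum_i\E_{i-1}X_i^2\le V$ almost surely. Then $\P(\sum_iX_i\ge t)\le\exp(-t^2/(2V+2Bt))$ for $t>0$.
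\end{lemma}

The next statement is a special case of the matrix Chernoff bound for sampling without replacement.

\begin{lemma}[{\cite[Theorem~2.2]{Tropp}}]\label{lem:chernoff}
Let $X_1,\dots,X_N$ be positive semidefinite $d\times d$ matrices with $\|X_l\|\le B$ and $\|\frac1N\sum_lX_l\|\le1$. Then $\P(\|\frac1m\sum_{l\in\Omega}X_l\|\ge4)\le d\,e^{-m/B}$.
\end{lemma}

We also use Hoeffding's lemma \cite{Hoeffding}: $\log\E e^Y\le\E Y+B^2/2$ for real $Y$ with $|Y|\le B$.

\subsection{Two sampling estimates}

The first estimate is used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:decoder}.

\begin{proposition}\label{prop:comp}
Let $b_0,b_1$ map $[N]$ into complex Euclidean unit balls, and let $b_2\colon[N]\to\C^n$ satisfy $\|b_2(l)\|_\infty\le1$. For $R>0$, $0<p\le1/8$ and $0<\delta<1$, put
\[
T=(1+R^2\log4n)\log(1/p)+\log(8m/\delta).
\]
With probability at least $1-\delta$, all functions
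\[
r=\langle u',b_0(\cdot)\rangle,\qquad f=\langle u,b_1(\cdot)\rangle+\langle v,b_2(\cdot)\rangle,
\]
with $\|u'\|_2\le1$, $\|u\|_2\le1$ and $\|v\|_1\le R$ satisfy
\[
\|\min(|r|,|f|)\|_N^2\le C_0\Bigl(\|f\|_\Omega^2+p\|r\|_\Omega^2+p\|r\|_N^2+\frac Tm\Bigr),
\]
where $C_0\ge1$ is universal.
\end{proposition}

\begin{proof}
\emph{Step 1: corrections.} Call $\pm1,\pm\mathrm i$ the \emph{letters}. The vector $v$ is a convex combination of the $4n$ vectors $2R\chi e_j$, with $\chi$ a letter. Hence
\[
f=\langle u,b_1\rangle+\sum_{\nu=1}^{4n}\pi_\nu\gamma_\nu,
\]
where $\pi$ is a probability vector and the functions $\gamma_\nu$ do not depend on $f$ and satisfy $|\gamma_\nu|\le2R$.

We maintain a predictor $\hat f$ of the same form, with parameters $(\hat u,\hat\pi)$. Initially $\hat u=0$ and $\hat\pi$ is uniform. A \emph{correction} at the point $l$, with scale $t$ and letter $\chi$, is the update
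\[
\hat u\leftarrow\hat u+\frac t4\chi\,b_1(l),\qquad\hat\pi_\nu\leftarrow\hat\pi_\nu\exp\Bigl(\frac{t\Ree(\bar\chi\gamma_\nu(l))}{16R^2}\Bigr),
\]
followed by normalization of $\hat\pi$. Consider the potential
\[
\Phi=\tfrac12\|u-\hat u\|_2^2+4R^2\sum_\nu\pi_\nu\log(\pi_\nu/\hat\pi_\nu)\ge0,
\]
whose initial value is at most $\frac12+4R^2\log4n$. The exponent in the update has modulus at most $t/(8R)$. Expanding the square and using Hoeffding's lemma, we see that a correction changes $\Phi$ by at most
\[
-\frac t4\Ree\bigl(\bar\chi(f(l)-\hat f(l))\bigr)+\frac{t^2}{32}+\frac{t^2}{32}.
\]
If $|f(l)-\hat f(l)|>t$, some letter makes the real part at least $t/2$. With that letter, $\Phi$ decreases by at least $t^2/16$. We maintain a predictor $\hat r$ for $r$ in the same way, using only the Euclidean part.

\emph{Step 2: level sets.} Fix $y_1,\dots,y_{2m}\in[N]$ and put $t_k=2^{-k}$. In round $k=1,2,\dots$ we visit $i=1,\dots,2m$ in order and do the following, with corrections of scale $t_k$.
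\begin{itemize}
\item Correct $\hat r$ at $y_i$ until $|r(y_i)-\hat r(y_i)|\le t_k$. Put $i$ in $G_k$ if now $|\hat r(y_i)|>2t_k$.
\item Only if $i\in G_k$: correct $\hat f$ at $y_i$ until $|f(y_i)-\hat f(y_i)|\le t_k$, and put $i$ in $I_k$ if now $|\hat f(y_i)|>2t_k$.
\end{itemize}
The predictors are never reset. Let $n_k'$ and $n_k$ count the corrections of $\hat r$ and $\hat f$ in round $k$. By Step~1,
\begin{equation}\label{eq:budget}
\sum_kt_k^2n_k'\le8,\qquad\sum_kt_k^2n_k\le8+64R^2\log4n .
\end{equation}

Put $\phi=\min(|r|,|f|)\le1$. If $\phi(y_i)>3t_k$ then $i\in I_k$, and the first such $k$ has $t_k\ge\phi(y_i)/6$. Conversely, $i\in I_k$ implies $|f(y_i)|>t_k$, and $i\in G_k$ implies $|r(y_i)|>t_k$. Thus
\begin{equation}\label{eq:levels}
\frac{\phi(y_i)^2}{36}\le\sum_{k:\,i\in I_k}t_k^2\le\frac43|f(y_i)|^2,\qquad\sum_{k:\,i\in G_k}t_k^2\le\frac43|r(y_i)|^2 .
\end{equation}

\emph{Step 3: description length.} Each correction loop produces a word of letters, possibly empty. These words determine all the sets $G_k$ and $I_k$, with no further knowledge of $r$ or $f$.

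Run the same procedure with independent random words, giving each word of length $j$ probability $q^j(1-4q)$. Use $q=1/(8m)$ for $\hat r$ and $q=p$ for $\hat f$. Let $Q_k$ be the law of the set $I_k$ in this random run. It depends on the points $y_i$, but not on $r$ or $f$.

For the true set $I_k$, the number $Q_k(I_k)$ is at least the probability of reproducing the true words of the first $k$ rounds. Since $-\log(1-4q)\le8q$,
\[
-\log Q_k(I_k)\le\sum_{j\le k}\Bigl(n_j'\log8m+2+n_j\log\frac1p+8p|G_j|\Bigr).
\]
Using $\sum_{k\ge j}t_k^2=\frac43t_j^2$, \eqref{eq:budget} and \eqref{eq:levels}, we obtain
\begin{equation}\label{eq:length}
-\sum_kt_k^2\log Q_k(I_k)\lesssim T+p\sum_{i=1}^{2m}|r(y_i)|^2 .
\end{equation}

\emph{Step 4: a random split.} Form $\Sigma\subseteq[2m]$ by choosing one element of each pair $\{i,i+m\}$, with independent fair coins. For $I\subseteq[2m]$ put $Z(I)=|I\setminus\Sigma|-3|I\cap\Sigma|$. Each pair contributes to $\E e^{Z(I)/2}$ one of the factors $1$, $e^{-1}$ or $(e^{1/2}+e^{-3/2})/2$. All are at most $1$.

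By Markov's inequality, outside an event $\mathcal B$ of probability at most $\delta/m$,
\[
\sum_k2^{-k}\sum_IQ_k(I)e^{Z(I)/2}\le m/\delta .
\]
Then $Z(I)\le2(-\log Q_k(I)+k+\log(m/\delta))$ for all $k$ and $I$. Take $I=I_k$, multiply by $t_k^2$ and sum over $k$. Let $\mathbf l$ and $\mathbf l'$ list the points indexed by $\Sigma$ and by its complement, pair by pair. By \eqref{eq:levels}, \eqref{eq:length} and $\phi\le1$, for all $r$ and $f$ we have
\begin{equation}\label{eq:ghost}
\|\phi\|_{\mathbf l'}^2\lesssim\|f\|_{\mathbf l}^2+p\|r\|_{\mathbf l}^2+p\|r\|_{\mathbf l'}^2+T/m+\mathbf 1_{\mathcal B}.
\end{equation}

\emph{Step 5: averaging.} Now let the $y_i$ be independent and uniform. Then $\mathbf l$ and $\mathbf l'$ are independent uniform samples. Construct $\Omega$ from $\mathbf l$ as in Lemma~\ref{lem:couple}, so that $\mathbf l'$ is independent of $\Omega$. With probability at least $1-\delta$ we have $\P(\mathcal B\mid\Omega)\le1/m$. On this event, which does not depend on $r$ or $f$, the conditional expectation of \eqref{eq:ghost} given $\Omega$ is the claim.
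\end{proof}

We return to the setting of Theorem~\ref{thm:main} and assume \eqref{eq:m}. Fix $\Delta\subseteq[M]$ of size $s$ with $\|P_\Delta^\perp Dg_0\|_1=\sigma_{s,M}(Dg_0)=:\sigma$. Let $X=D(\H)\cap\ell^1(J)$, and for $x\in X$ put
\[
\alpha(x)=\sqrt s\,\|P_\Delta x\|_2,\qquad\beta(x)=\|P_\Delta^\perp x\|_1 .
\]
For $l\le N$ let $a_j(l)=\tau\sqrt{Ns}\,\langle\psi_l,\tilde\varphi_j\rangle$, so that $|a_j(l)|\le\sqrt\Theta$. For $x=Dh$ define
\[
F_x(l)=\sum_{j\in J}x_j\overline{a_j(l)}=\tau\sqrt{Ns}\,\langle h,\psi_l\rangle .
\]

Only finitely many coordinates matter. Let $J_0=\Delta\cup\{j:\max_l|a_j(l)|>1/100\}$ and $n=|J_0|$. Since $\|\psi_l\|^2\le B_U$, we have $\sum_{l\le N}\sum_j|a_j(l)|^2\le\kappa N^2s$. Therefore
\[
n\le s+10^4\kappa N^2s,\qquad\log4n\lesssim\Gamma .
\]
Put $a(l)=(a_j(l))_{j\in J_0}$ and $f_x(l)=\langle P_{J_0}x,a(l)\rangle$. The definition of $J_0$ and \eqref{eq:wb} give
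\begin{equation}\label{eq:pop}
|F_x-f_x|\le\beta(x)/100,\qquad\alpha(x)\le\|f_x\|_N+\beta(x)/9,\qquad x\in X .
\end{equation}

The second estimate is a one-sided weak RIP.

\begin{proposition}\label{prop:weak}
With probability at least $1-e^{-\omega}/2$, all $x\in X$ satisfy
\[
\|f_x\|_N\lesssim\|f_x\|_\Omega+\sqrt{\Theta\Gamma/m}\;\alpha(x)+\Lambda\beta(x).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:comp} with $r\equiv1$ and
\[
b_1=\frac{P_\Delta a}{\sqrt{s\Theta}},\quad b_2=\frac a{\sqrt\Theta},\quad p=\frac\Gamma{8m},\quad R=\Bigl(\log\frac1p\Bigr)^{-1/2},\quad\delta=\frac{e^{-\omega}}2 .
\]
Since $m\le N$, we have $T=\log(1/p)+\log4n+\log(8m/\delta)\lesssim\Gamma$.

Suppose that $\alpha(x)+\beta(x)/R\le1$. Then $f=f_x/\sqrt\Theta$ has the required form, with $u=\sqrt sP_\Delta x$ and $v=P_{J_0\setminus\Delta}x$, and $|f|\le1$. Hence $\|f\|_N\lesssim\|f\|_\Omega+\sqrt{\Gamma/m}$. The claim follows by homogeneity, because $\sqrt{\Theta\Gamma/m}\,R^{-1}\lesssim\Lambda$.
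\end{proof}

\subsection{The dual certificate}

We state the certificate as the inequality it proves. The golfing takes place in the space of coefficients and uses one sample per step. No projection onto $\W$ occurs, and this is why $B_{s,M}$ and $\eta_{s,M}$ do not appear.

\begin{proposition}\label{prop:cert}
Fix $w$ supported in $\Delta$ with $\|w\|_2\le\sqrt s$. With probability at least $1-6nm\,e^{-cm/\Theta}$, where $c>0$ is universal, all $x\in X$ satisfy
\[
|\langle x,w\rangle|\le3\|f_x\|_\Omega+\frac35\beta(x)+60\frac\Theta m\alpha(x).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one sample.} Let $z$ be supported in $\Delta$ with $\|z\|_2=\sqrt s$. By \eqref{eq:pop}, the functional $(f_x,P_\Delta^\perp x)\mapsto\langle x,z\rangle$ is well defined on a subspace of $\C^N\oplus\ell^1(J)$. It has norm at most $1$ for the norm $(f,y)\mapsto\|f\|_N+\|y\|_1/9$. By the Hahn--Banach theorem there is $\lambda\colon[N]\to\C$ with $\|\lambda\|_N\le1$ and
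\[
|\langle x,z\rangle-\E(\bar\lambda f_x)|\le\beta(x)/9,\qquad x\in X,
\]
where $\E$ averages over $[N]$. Define
\[
\lambda_z=\lambda\,\mathbf 1_{\{|\lambda|\le100\sqrt\Theta\}},\qquad\xi_z(l)=\lambda_z(l)a(l)-\E(\lambda a)\in\C^{J_0}.
\]
Then, for every $l$ and every $x\in X$,
\begin{equation}\label{eq:one}
\bigl|\langle x,z+\xi_z(l)\rangle-\overline{\lambda_z(l)}f_x(l)\bigr|\le\beta(x)/9 .
\end{equation}
Since $\E|\lambda-\lambda_z|\le1/(100\sqrt\Theta)$, each coordinate of $\xi_z$ satisfies
\begin{equation}\label{eq:mom}
|\E\xi_{z,j}|\le1/100,\qquad\E|\xi_{z,j}|^2\le2\Theta,\qquad|\xi_{z,j}|\le101\Theta .
\end{equation}

\emph{Step 2: the iteration.} Let $l_1,\dots,l_m$ be independent and uniform. Put $w_0=w$ and $d_i=\|w_i\|_2/\sqrt s$. Call step $i$ \emph{active} if $d_{i-1}>30\Theta/m$. In an active step set
\[
z_i=w_{i-1}/d_{i-1},\qquad\lambda_i=\lambda_{z_i}(l_i),\qquad\xi_i=\xi_{z_i}(l_i).
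\]
Otherwise set all three equal to zero. In both cases let
\[
v_i=z_i+P_\Delta\xi_i,\qquad w_i=w_{i-1}-\frac2mv_i,\qquad Y_i=\frac m2(d_i-d_{i-1}).
\]
By \eqref{eq:mom}, $|Y_i|\le\|v_i\|_2/\sqrt s\le102\Theta$ and $\E_{i-1}\|v_i\|_2^2\le6\Theta s$. In an active step, concavity of the square root gives
\[
Y_i\le-\frac1s\Ree\langle z_i,v_i\rangle+\frac{\|v_i\|_2^2}{s\,m\,d_{i-1}} .
\]
As $\|z_i\|_1\le s$, it follows that $\E_{i-1}Y_i\le-\frac{99}{100}+\frac15\le-\frac34$.

\emph{Step 3: concentration.} Consider the $4n+2$ sequences $Y_i$, $|\lambda_i|^2$, $\pm\Ree\xi_{i,j}$ and $\pm\Imm\xi_{i,j}$, for $j\in J_0$. In each of them, the modulus and the conditional second moment of every term are at most $10^4\Theta$. By Lemma~\ref{lem:freedman}, there is an event $\mathcal B$ of probability at most $6ne^{-cm/\Theta}$ outside which no sum exceeds the sum of its conditional means by more than $m/200$. Outside $\mathcal B$ we then have
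\[
\sum_i|\lambda_i|^2\le2m,\qquad\Bigl\|\sum_i\xi_i\Bigr\|_\infty\le\frac m{50},\qquad d_m\le\frac{30\Theta}m .
\]
Indeed, if the last bound failed, every step would be active, and $-m/2\le\sum_iY_i\le-3m/4+m/200$, a contradiction.

\emph{Step 4: conclusion.} By construction,
\[
w=w_m+\frac2m\sum_i(z_i+\xi_i)-\frac2mP_\Delta^\perp\sum_i\xi_i .
\]
Put $Q(x)=\frac3{10}\beta(x)+30\frac\Theta m\alpha(x)$. Outside $\mathcal B$, \eqref{eq:one} and the Cauchy--Schwarz inequality give $|\langle x,w\rangle|\le3\|f_x\|_{\mathbf l}+Q(x)$, because $\frac29+\frac1{25}<\frac3{10}$. We always have $|\langle x,w\rangle|\le\alpha(x)\le mQ(x)$. Thus
\[
|\langle x,w\rangle|\le3\|f_x\|_{\mathbf l}+(1+m\mathbf 1_{\mathcal B})Q(x).
\]
Take the conditional expectation given $\Omega$, using Lemma~\ref{lem:couple} and Jensen's inequality. The claim follows whenever $\P(\mathcal B\mid\Omega)\le1/m$, and this fails with probability at most $m\P(\mathcal B)$.
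\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use Proposition~\ref{prop:weak}, and Proposition~\ref{prop:cert} for the $s+1$ vectors $\operatorname{sgn}(P_\Delta Dg_0)$ and $\sqrt s\,e_j$, $j\in\Delta$. If $C$ is large, all their conclusions hold together with probability at least $1-e^{-\omega}$.

Let $g$ be a minimizer. Since $g_0$ is feasible, $\|Dg\|_1\le\|Dg_0\|_1$, and so $x=D(g-g_0)\in X$. Write $\alpha=\alpha(x)$, $\beta=\beta(x)$ and $\bar\epsilon=2\tau\sqrt{sN/m}\,\epsilon$. Feasibility gives $\|F_x\|_\Omega\le\bar\epsilon$, hence $\|f_x\|_\Omega\le\bar\epsilon+\beta/100$.

Insert Proposition~\ref{prop:weak} into \eqref{eq:pop}. For large $C$ the term containing $\alpha$ is absorbed on the left, and we get
\begin{equation}\label{eq:alpha}
\alpha+\|F_x\|_N\le C_1(\bar\epsilon+\Lambda\beta),
\end{equation}
with $C_1$ universal and independent of $C$.

For $w=\operatorname{sgn}(P_\Delta Dg_0)$ we have
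\[
\|Dg\|_1\ge\|P_\Delta Dg_0\|_1+\Ree\langle x,w\rangle+\beta-\sigma .
\]
Hence $\beta\le2\sigma+|\langle x,w\rangle|$. By Proposition~\ref{prop:cert} and \eqref{eq:alpha},
\[
\beta\le2\sigma+3\bar\epsilon+0.63\,\beta+60C_1\frac\Theta m(\bar\epsilon+\Lambda\beta).
\]
Now $\Lambda\le1+\sqrt{\log N}\le2\Gamma$, so $\Theta\Lambda/m\le2/C$. For large $C$ we conclude that
\begin{equation}\label{eq:beta}
\beta\lesssim\sigma+\bar\epsilon\lesssim\sqrt s\,\Err .
\end{equation}

To prove \eqref{eq:sharp}, let $\Delta'\subseteq[M]$ index the $s$ largest entries of $P_Mx$. Then $\|P_Mx-P_{\Delta'}x\|_2\le\|x\|_1/\sqrt s$ and $\|x\|_1\le\alpha+\beta$. Apply \eqref{eq:wb} to $\Delta'$, and then \eqref{eq:alpha} and \eqref{eq:beta}:
\[
\sqrt s\,\|P_Mx\|_2\le\|F_x\|_N+\tfrac{11}{10}(\alpha+\beta)\lesssim\Lambda\sqrt s\,\Err .
\]
Since $D^{-1}P_MDg-g_0=D^{-1}(P_Mx-P_M^\perp Dg_0)$, this gives \eqref{eq:sharp}.

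For \eqref{eq:full}, note that $A_D^{1/2}\|g-g_0\|_\H\le\|x\|_2\le\alpha/\sqrt s+\beta$. So it suffices to show that $\alpha/\sqrt s\lesssim\bar\epsilon+\beta$. If $\Lambda\le\sqrt s$, this follows from \eqref{eq:alpha}. Otherwise $\Theta\sqrt s/m\le2/C$, and Proposition~\ref{prop:cert} for the vectors $\sqrt s\,e_j$ gives
\[
\frac\alpha{\sqrt s}\le\sqrt s\max_{j\in\Delta}|x_j|\le3\bar\epsilon+\beta+\frac{120}C\,\frac\alpha{\sqrt s}.
\]
The last term is absorbed for $C\ge240$. \qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:decoder}}\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:lower}}

We need a coset that is missed by a random sample. Its existence is the phenomenon found in \cite{BLLMR}; we prove the form that we use.

\begin{lemma}\label{lem:coset}
Let $k=2^r$ with $1\le r\le d/8$. Draw $m_0\le r(k-1)d/8$ independent uniform points of $\F_2^d$. With probability $1-o(1)$ as $d\to\infty$, some coset of codimension $r$ contains none of them.
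\end{lemma}

\begin{proof}
Let $Z$ be the fraction of these cosets that are missed, so that $\E Z=(1-1/k)^{m_0}$. Let $V,V'$ be $r$-dimensional subspaces with $\dim(V\cap V')=t$. A coset of $V^\perp$ meets a coset of $V'^\perp$ in a set of density at most $2^t/k^2$. By convexity $2^t-1\le t(k-1)/r$, and so
\[
\frac{1-2/k+2^t/k^2}{(1-1/k)^2}=1+\frac{2^t-1}{(k-1)^2}\le\exp\frac t{r(k-1)} .
\]
There are at most $2^{rt}$ independent $t$-tuples in $V$. Each lies in a uniformly random $V'$ with probability at most $2^{-t(d-r)}$. Therefore
\[
\frac{\E Z^2}{(\E Z)^2}\le1+\sum_{t\ge1}2^{-t(d-2r)}e^{td/8}=1+o(1).
\]
Finally, $\P(Z>0)\ge(\E Z)^2/\E Z^2$.
\end{proof}

A missed coset yields a vector in the kernel of $P_\Omega U$, but a minimizer has no reason to contain such a vector. We therefore construct a coset that is sampled too rarely, and place the noise on it.

\emph{Step 1: the two cosets.} Regard $[N]$ as two copies of $\F_2^d$. Draw $l_1,\dots,l_m$ independently and uniformly. Since $m^2=o(N)$, they are distinct with probability $1-o(1)$, and in that case they form a uniform $m$-subset. So we may argue with this sample.

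Let $k=2^r$ be the least power of two with $k\ge32m/(d\log_2s)$. The assumptions on $m$ give $\sqrt s\le k\le s/8$, and hence $m\le r(k-1)d/8$. Put $m'=\lceil4mk/s\rceil\le m$.

Fix a coset $E_1$ of density $1/s$ in the first copy. Apply Lemma~\ref{lem:coset} to $l_{m'+1},\dots,l_m$, ignoring the copy to which they belong. This gives a coset $E_2$ of some $V_2^\perp$ in the second copy, with $|V_2|=k$, that misses these points. It is independent of $l_1,\dots,l_{m'}$.

Let $q_i=|\Omega\cap E_i|$. These counts are binomial, with means $m/(2s)$ and $m'/(2k)\in[2m/s,2m/s+1]$. As $m/s\ge d$, Chebyshev's inequality gives, with probability $1-o(1)$,
\[
1\le q_1\le m/s\le q_2\le4m/s .
\]
For $j\notin V_2$, the character $l\mapsto(-1)^{l\cdot j}$ splits $E_2$ into two halves. Each half is missed with probability at most $e^{-m'/(4k)}\le e^{-d}$. Thus, except with probability $2^{d+1}e^{-d}=o(1)$, only the characters with $j\in V_2$ are constant on $\Omega\cap E_2$.

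\emph{Step 2: the data.} Put $\mathsf H=2^{d/2}H$. For $E=y+V^\perp$ let $v_E(j)=|V|^{-1}(-1)^{y\cdot j}\mathbf 1_V(j)$. Then $\mathsf Hv_E=\mathbf 1_E$ and $\|v_E\|_1=1$. Choose
\[
g_0=(v_{E_1},0),\qquad\epsilon=2^{-d/2},\qquad\eta=\epsilon\,q_2^{-1/2}\mathbf 1_{\Omega\cap E_2},
\]
and put $\gamma_1=1$, $\gamma_2=q_2^{-1/2}$. For $g=(z_1,z_2)$, let $\epsilon_i$ be the $\ell^2$ norm of $\mathsf Hz_i-\gamma_i\mathbf 1_{E_i}$ over the sampled points of copy $i$. The constraint in \eqref{eq:l1} reads $\epsilon_1^2+\epsilon_2^2\le1$.

\emph{Step 3: the minimizers.} We have
\begin{equation}\label{eq:chain}
\|z_i\|_1\ge\frac1{q_i}\sum_{l\in\Omega\cap E_i}\Ree(\mathsf Hz_i)_l\ge\gamma_i-\frac{\epsilon_i}{\sqrt{q_i}} .
\end{equation}
By Cauchy--Schwarz, every feasible $g$ has $\|g\|_1\ge\gamma_1+\gamma_2-S$, where $S=(1/q_1+1/q_2)^{1/2}$. This value is attained at $z_i=(\gamma_i-1/(q_iS))v_{E_i}$. The coefficients are nonnegative, because $1/(q_iS)\le q_i^{-1/2}\le\gamma_i$.

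Every minimizer therefore gives equality both in Cauchy--Schwarz and in \eqref{eq:chain}. As $q_2\ge q_1$, this implies
\[
\|z_2\|_1=q_2^{-1/2}\bigl(1-(1+q_2/q_1)^{-1/2}\bigr)\ge\tfrac14q_2^{-1/2}.
\]
Equality in the first part of \eqref{eq:chain} forces every character in the support of $z_2$ to be constant on $\Omega\cap E_2$. So $z_2$ is supported in $V_2$, and
\[
\|g-g_0\|_2\ge\frac{\|z_2\|_1}{\sqrt k}\ge\frac18\sqrt{\frac s{km}} .
\]
It remains to note that $s/k\ge sd\log_2s/(64m)$ and $\sqrt{N/m}\,\epsilon=\sqrt{2/m}$. \qed

\subsection{Proof of Theorem~\ref{thm:decoder}}

Write $A=\sqrt{N/m}\,P_\Omega U$ and $K=\mu\sqrt N\ge1$. With so few rows, $A$ may annihilate sparse vectors. The next result shows that such vectors have little mass on any set fixed in advance. It is essential that the constant $C_0$, taken from Proposition~\ref{prop:comp}, does not depend on $\theta$.

\begin{proposition}\label{prop:local}
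For each $\theta\in(0,1/4]$ there is $C_\theta$ such that the following holds. Fix $\Delta$ of size $s$ and let $m\ge C_\theta K^2s(\omega+\log N)$. With probability at least $1-e^{-\omega}$ we have $\|AP_\Delta\|\le2$, $\max_j\|Ae_j\|_2\le2$, and
\begin{equation}\label{eq:local}
\|P_\Delta h\|_2^2\le C_0\|Ah\|_2^2+\theta^2\|h\|_2^2
\end{equation}
for every $h$ with at most $225s/\theta^2$ nonzero entries.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chernoff}, the first two bounds fail with probability at most $(s+N)e^{-m/(K^2s)}\le e^{-\omega}/2$.

Write $f_h(l)=\sqrt N(Uh)_l=\langle h,a(l)\rangle$, so that $\|a(l)\|_\infty\le K$, $\|f_h\|_N=\|h\|_2$ and $\|f_h\|_\Omega=\|Ah\|_2$. We may assume $\|h\|_2=1$. Put $u=P_\Delta h$, $\vartheta=\theta^2/4$ and $\phi=\min(|f_h|,|f_u|/\vartheta)$. Pointwise we have
\[
|f_u||f_h|\le|f_u|\phi+\vartheta|f_h|^2 .
\]
The average of $f_h\overline{f_u}$ is $\|u\|_2^2$. Hence $\|u\|_2^2\le\|u\|_2\|\phi\|_N+\vartheta$, and so
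\[
\|u\|_2^2\le\|\phi\|_N^2+2\vartheta .
\]

Apply Proposition~\ref{prop:comp} with $b_0=P_\Delta a/(K\sqrt s)$, $b_1=0$, $b_2=a/K$, $R=1$, $p=\vartheta^3/(5C_0)$ and $\delta=e^{-\omega}/2$. The functions $r=f_u/(K\sqrt s)$ and $f=\vartheta f_h/(K\sqrt s)$ are admissible, because $\vartheta\|h\|_1/\sqrt s\le15\theta/4\le1$. Since $\|f_u\|_\Omega^2+\|f_u\|_N^2\le5$, we obtain
\[
\|\phi\|_N^2\le C_0\|Ah\|_2^2+\frac{5C_0p}{\vartheta^2}+\frac{C_0K^2sT}{\vartheta^2m}.
\]
The second term equals $\vartheta$. The third is at most $\vartheta$ for large $C_\theta$, because $p$ depends only on $\theta$ and thus $T=O_\theta(\omega+\log N)$.
\end{proof}

\emph{The algorithm.} Let $\theta\le1/(4\sqrt{C_0})$ be a universal constant, chosen below. Put $y=\sqrt{N/m}\,\zeta$, $R_k=2^{2-k}\sqrt{C_0}\|y\|_2$ and $g^{(0)}=0$. Given $x'=g^{(k)}$ and $R=R_k$, perform three steps.

\begin{enumerate}
\item \emph{Fit.} Starting from $x'$, run $\lceil160s/\theta^2\rceil$ Frank--Wolfe steps for
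\[
\Psi(z)=\|Az-y\|_2^2+\theta^2\|z-x'\|_2^2\quad\text{on}\quad\mathcal K=\{z:\|z-x'\|_1\le\sqrt{2s}\,R\}.
\]
Call the result $z$, and let $S$ be its support.
\item \emph{Reweight.} Let $A_S$ consist of the columns of $A$ indexed by $S$. Up to an additive error $\theta^2R^2$, maximize $\sum_{j\in S}W_j|z_j|^2$ over diagonal matrices $W$ with
\[
0\preceq W\preceq I,\qquad W\preceq C_0A_S^*A_S+\theta^2I .
\]
\item \emph{Threshold.} Let $x''$ keep the $s$ largest entries of $Wz$. Set $g^{(k+1)}=x''$ if $\|x''-x'\|_2\le2R$, and $g^{(k+1)}=x'$ otherwise.
\end{enumerate}

The second step is in the spirit of spectral reweighting in robust statistics \cite{DKK}. It is a semidefinite program of size $O(s)$, whose feasible set lies between the cubes $[0,\theta^2]^S$ and $[0,1]^S$. Since $\|z\|_2\lesssim(2^k+\sqrt s)R$, the required accuracy is reached in $\operatorname{poly}(s,k)$ operations. The last step ensures that the iterates converge.

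\emph{One iteration.} We work on the event of Proposition~\ref{prop:local}. Let $x$ be supported in $\Delta$ and put $\rho=\|Ax-y\|_2$. We claim that
\begin{equation}\label{eq:contract}
\|x'-x\|_2\le R\ \text{ and }\ \rho\le\theta R\quad\Longrightarrow\quad\|g^{(k+1)}-x\|_2\le R/2 .
\end{equation}
In the proof of the claim, implicit constants do not depend on $\theta$.

Each Frank--Wolfe step adds at most one nonzero entry. After $t\ge1$ steps the objective exceeds its minimum by at most $4q/(t+2)$, where $q$ is the maximum of the quadratic part of $\Psi$ on $\mathcal K-\mathcal K$ \cite[Theorem~1]{Jaggi}. The bound on the columns of $A$ gives $q\le40sR^2$. Since $x\in\mathcal K$, we get
\[
\Psi(z)\le\Psi(x)+\theta^2R^2\le3\theta^2R^2 .
\]
Hence $h=z-x$ satisfies $\|h\|_2\le3R$ and $\|Ah\|_2\le3\theta R$. Also $|S\cup\Delta|\le225s/\theta^2$, so \eqref{eq:local} gives $\|P_\Delta h\|_2\lesssim\theta R$. The spurious part $v=P_\Delta^\perp z=h-P_\Delta h$ then satisfies
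\[
\|v\|_2\le3R,\qquad\|Av\|_2\le\|Ah\|_2+2\|P_\Delta h\|_2\lesssim\theta R .
\]

By \eqref{eq:local}, the projection $P_{\Delta\cap S}$ is feasible in the second step. Comparing $W$ with it gives
\[
\sum_{j\in S\cap\Delta}(1-W_j)|z_j|^2\le\sum_{j\in S\setminus\Delta}W_j|z_j|^2+\theta^2R^2 .
\]
Testing the constraint on $W$ with $v$ gives
\[
\sum_{j\in S\setminus\Delta}W_j|z_j|^2\le C_0\|Av\|_2^2+\theta^2\|v\|_2^2\lesssim\theta^2R^2 .
\]
As $0\le W_j\le1$, these two bounds imply $\|Wz-P_\Delta z\|_2\lesssim\theta R$. Consequently
\[
\|x''-x\|_2\le2\|Wz-x\|_2\lesssim\theta R .
\]
Fix $\theta$ so small that this is at most $R/2$. Then $\|x''-x'\|_2\le2R$, so $x''$ is accepted and \eqref{eq:contract} holds.

\emph{Conclusion.} By \eqref{eq:local},
\[
\|x\|_2\le2\sqrt{C_0}(\|y\|_2+\rho)\le\frac{R_0}2+\frac\rho{2\theta}.
\]
Let $k_0\le\infty$ be the first index with $\theta R_{k_0}<\rho$. If $k_0\ge1$, then $\|x\|_2\le R_0$, and \eqref{eq:contract} gives $\|g^{(k)}-x\|_2\le R_k$ for all $k\le k_0$. If $k_0=0$, then $\|g^{(0)}-x\|_2\le\rho/\theta$. After index $k_0$ the iterates move by a total of at most $4R_{k_0}<4\rho/\theta$. In all cases
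\[
\|g^{(k)}-x\|_2\le R_k+5\rho/\theta,
\]
which is the asserted bound. \qed

\appendix

\section{Sampling with and without replacement}

The following coupling is a form of Hoeffding's comparison between the two sampling models \cite{Hoeffding}.

\begin{lemma}\label{lem:couple}
Let $l_1,\dots,l_m$ be independent and uniform in $[N]$, with $m\le N$. Let $\Omega$ be a uniformly chosen $m$-subset of $[N]$ containing all of them. Then $\Omega$ is uniform among the $m$-subsets of $[N]$, and $\E(\|f\|_{\mathbf l}^2\mid\Omega)=\|f\|_\Omega^2$ for every $f\colon[N]\to\C$.
\end{lemma}

\begin{proof}
The joint law of $(\mathbf l,\Omega)$ is invariant under permutations of $[N]$. Hence $\Omega$ is uniform, and given $\Omega$ each $l_i$ is uniform in $\Omega$.
\end{proof}

\end{document}
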